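\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\srrt}{\mathsf{SRRT}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\sts}{\mathsf{STS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Degrees bounding principles and the double jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
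Patey proved that no low$_2$ degree bounds the stable ascending descending
sequence principle ($\sads$) or the stable thin set theorem for pairs
($\sts(2)$), so that many consequences of Ramsey's theorem have no universal
instance. We give a short proof which needs only the limit lemma. It yields
more: if $X$ bounds either principle, then $X''$ computes a function
diagonally non-computable relative to $\emptyset''$. We also shorten the
proofs of his two companion results, on the Erd\H{o}s--Moser theorem and on
the stable rainbow Ramsey theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many principles studied in reverse mathematics can be read as problems. They
assert that every \emph{instance} has a \emph{solution}, both notions being
arithmetical. One may then ask how much information is needed to solve all
the computable instances of a principle, and whether one of these instances
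is the hardest.

\begin{definition}
A set $X$, or its degree, \emph{bounds} a principle $\Psf$ (written
$X \gg_{\Psf} \emptyset$) if $X$ computes a solution to each computable
instance of $\Psf$. A computable instance of $\Psf$ is \emph{universal} if
all its solutions bound $\Psf$.
\end{definition}

\begin{definition}
We write $\Qsf \leq_c \Psf$ if each instance $I$ of $\Qsf$ computes an
instance $J$ of $\Psf$ such that $I \oplus S$ computes a solution to $I$
whenever $S$ is a solution to $J$.
\end{definition}

In particular, if $\Qsf \leq_c \Psf$, then a set bounding $\Psf$ also bounds
$\Qsf$.

Mileti~\cite{mileti} showed that no low$_2$ degree bounds the stable Ramsey
theorem for pairs ($\srt^2_2$). Patey~\cite{patey} extended this to the weaker
principles $\sts(2)$ and $\sads$, and concluded that a principle above either
of them has no universal instance if it has an $\omega$-model of low$_2$
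sets. His proof, which also appears in~\cite[Section 12.2]{thesis}, follows
Mileti's. Given a low$_2$ set $X$, it lists the $X$-computable sets by means
of the low basis theorem. It then builds an instance defeating all of them
by a priority construction, which refers to its own index through the
recursion theorem. The construction for $\sads$ must also maintain a linear
order, and does so with a system of decision-makers and followers.

We prove these theorems in Section~\ref{sec:main} without the low basis
theorem, the recursion theorem or any priority construction. We write down
one sequence of computable instances, independent of $X$. If $X$ solves the
$e$th instance, then $X''$ can find a solution together with its
\emph{kind}: the omitted color of a thin set, or the direction of a monotone
sequence. The kind names a number different from $\Phi_e^{\emptyset''}(e)$,
so $X'' \not\leq_T \emptyset''$.

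The argument is modeled on that of Jockusch and Stephan~\cite{js}, who showed,
one jump lower, that the jump of a cohesive set has PA degree relative to
$\emptyset'$. Colorings given by iterated limits go back to
Jockusch~\cite{jockusch72}. Brattka and Rakotoniaina~\cite{br} proved, in the
Weihrauch lattice, that the color of a homogeneous set for a stable coloring
of $n$-tuples solves the $n$th jump of binary choice; this is the closest
precedent we know for reading information from the kind of a solution.
Lexicographic orders are a classical device, used for semirecursive
sets~\cite{jockusch68} and for deriving cohesiveness from $\ads$~\cite{hs}.
Our contribution is to let $X''$ search for the solutions, and to give the
explicit order of Lemma~\ref{lem:order}.

Sections~\ref{sec:em} and~\ref{sec:rainbow} treat the two other results
announced in the abstract of~\cite{patey}. They are not used in
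Section~\ref{sec:main}.

\subsection{Notations}

\emph{Computability}.
We write $\Phi_{e,s}^X$ for the $e$th Turing functional run for $s$ steps
with oracle $X$. A set $X$ is \emph{low$_2$ over $Y$} if
$(X \oplus Y)'' \leq_T Y''$, and \emph{low$_2$} if $X'' \leq_T \emptyset''$.
A total function $g$ is \emph{diagonally non-computable (DNC) relative to $Y$}
if $g(e) \neq \Phi_e^Y(e)$ whenever the latter converges. No such function
is $Y$-computable. We write $P \gg Y$ if $P$ computes a $\{0,1\}$-valued one,
that is, if $P$ has PA degree relative to $Y$.

\emph{Sets}.
Elements of $[\omega]^n$ are written as increasing tuples. ``Almost all''
means all but finitely many. An \emph{$\omega$-model} of $\Psf$ is a Turing
ideal containing a solution to each instance of $\Psf$ that it contains.

\section{Degrees bounding \texorpdfstring{$\sts(2)$}{STS(2)} and
\texorpdfstring{$\sads$}{SADS}}\label{sec:main}

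Throughout this section, $n \geq 2$.

\begin{definition}[Thin set]
A coloring $f : [\omega]^n \to \omega$ is \emph{stable} if
$\lim_s f(\vec{x}, s)$ exists for each $\vec{x} \in [\omega]^{n-1}$. A set $H$
\emph{omits} the color $i$ if $i \notin f([H]^n)$, and is \emph{thin} if it
omits some color. $\ts(n)$ asserts that each $f : [\omega]^n \to \omega$ has
an infinite thin set, and $\sts(n)$ asserts this for stable $f$.
\end{definition}

\begin{definition}[Ascending descending sequence]
Let $L$ be a linear order on $\omega$. An \emph{ascending} (\emph{descending})
\emph{sequence} is an infinite set on which $<_L$ agrees with $<$ (with $>$).
The order is \emph{stable} if each element has finitely many predecessors or
finitely many successors. $\ads$ asserts that each linear order has an
ascending or a descending sequence, and $\sads$ asserts this for stable
orders.
\end{definition}

$\sads$ is often stated only for the order type $\omega + \omega^*$. The same
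sets bound both versions. Indeed, any other computable stable order has type
$\omega + k$ or $k + \omega^*$ with $k$ finite, and has a computable solution,
chosen greedily after discarding the $k$ extra points.

Our goal is the following pair of theorems
\cite[Theorems 4.3, 4.4, 4.10 and 4.11]{patey}.

\begin{theorem}[Patey]\label{thm:bounding}
A low$_2$ degree bounds neither $\sts(2)$ nor $\sads$. A degree low$_2$ over
$\emptyset^{(n-2)}$ does not bound $\sts(n)$.
\end{theorem}

\begin{theorem}[Patey]\label{thm:universal}
If $\sts(2) \leq_c \Psf$ or $\sads \leq_c \Psf$, and $\Psf$ has an
$\omega$-model consisting of low$_2$ sets, then $\Psf$ has no universal
instance. The same conclusion holds if $\sts(n) \leq_c \Psf$ and $\Psf$ has an
$\omega$-model consisting of sets low$_2$ over $\emptyset^{(n-2)}$.
\end{theorem}

We derive both from a lower bound on the double jump.

\begin{theorem}\label{thm:jump}
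Let $X$ be a set.
\begin{itemize}
\item[(i)] If $X$ bounds $\sts(n)$, then $X''$ computes a function DNC
relative to $\emptyset^{(n)}$.
\item[(ii)] If $X$ bounds $\sads$, then $X'' \gg \emptyset''$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:bounding} and~\ref{thm:universal}]
Let $\Qsf$ be $\sts(n)$, or let $\Qsf$ be $\sads$ and $n = 2$. By
Theorem~\ref{thm:jump}, every $X$ bounding $\Qsf$ satisfies
$X'' \not\leq_T \emptyset^{(n)}$, and so is not low$_2$ over
$\emptyset^{(n-2)}$. This is Theorem~\ref{thm:bounding}.

If $\Qsf \leq_c \Psf$, then every solution $X$ to a universal instance of
$\Psf$ bounds $\Qsf$, and so satisfies $X'' \not\leq_T \emptyset^{(n)}$. A
universal instance is computable, so each $\omega$-model of $\Psf$ would
contain such an $X$. This gives Theorem~\ref{thm:universal}.
\end{proof}

The proof of Theorem~\ref{thm:jump} rests on two lemmas. The first is a form
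of the limit lemma, and provides the instances of $\sts(n)$. The second turns
the colorings of pairs into instances of $\sads$.

\begin{lemma}\label{lem:limit}
There are uniformly computable stable colorings $f_e : [\omega]^n \to \omega$
such that, whenever $\Phi_e^{\emptyset^{(n)}}(e)$ converges,
\[
\lim_{x_1} \cdots \lim_{x_n} f_e(x_1, \dots, x_n) = \Phi_e^{\emptyset^{(n)}}(e).
\]
\end{lemma}

\begin{proof}
Let $(K_x)_{x \in \omega}$ be a $\emptyset^{(n-1)}$-computable enumeration of
$\emptyset^{(n)}$. Let $c(e,x) = \Phi_{e,x}^{K_x}(e)$ if this converges, and
$c(e,x) = 0$ otherwise. The function $c$ is total and
$\emptyset^{(n-1)}$-computable, and
$\lim_x c(e,x) = \Phi_e^{\emptyset^{(n)}}(e)$ whenever the latter converges.
Applying the limit lemma $n-1$ times to $c$ gives uniformly computable $f_e$
with $c(e,x_1) = \lim_{x_2} \cdots \lim_{x_n} f_e(x_1, \dots, x_n)$, where all
of these $n-1$ limits exist everywhere. In particular, $f_e$ is stable.
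\end{proof}

\begin{lemma}\label{lem:order}
Each stable coloring $f : [\omega]^2 \to \omega$ uniformly computes a stable
linear order $L$ which has no descending sequence if
$\lim_x \lim_s f(x,s) = 0$, and no ascending sequence if
$\lim_x \lim_s f(x,s) = 1$.
\end{lemma}

\begin{proof}
For each $s$, define $\alpha_s \in \{-1,0,1\}^\omega$ by
\[
\alpha_s(x) =
\begin{cases}
\phantom{-}1 & \text{if } x < s \text{ and } f(x,s) = 0,\\
-1 & \text{if } x < s \text{ and } f(x,s) \neq 0,\\
\phantom{-}0 & \text{if } x \geq s.
\end{cases}
\]
These sequences are distinct, since the first zero of $\alpha_s$ is at $s$.
Put $s <_L t$ if $\alpha_s$ precedes $\alpha_t$ lexicographically. This is a
linear order, uniformly computable from $f$.

As $f$ is stable, the $\alpha_s$ converge pointwise to some
$\alpha \in \{-1,1\}^\omega$. Let $m(s) \leq s$ be the first position at which
$\alpha_s$ differs from $\alpha$. By convergence, $m(s) \to \infty$.

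Fix $s$. Almost all $\alpha_t$ agree with $\alpha$ on $[0, m(s)]$. Such an
$\alpha_t$ first differs from $\alpha_s$ at $m(s)$, where it has the digit
$\alpha(m(s))$. Since $1$ is the greatest digit and $-1$ is the least,
\begin{itemize}
\item[(a)] if $\alpha(m(s)) = 1$, then $s <_L t$ for almost all $t$;
\item[(b)] if $\alpha(m(s)) = -1$, then $s >_L t$ for almost all $t$.
\end{itemize}
Hence $L$ is stable. If $\lim_x \lim_s f(x,s) = 0$, then $\alpha$ is
eventually $1$. So almost all $s$ fall under (a), and no such $s$ belongs to
a descending sequence. If the limit is $1$, then almost all $s$ fall under
(b), and no such $s$ belongs to an ascending sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
(i) Take the colorings $f_e$ of Lemma~\ref{lem:limit}. The statement
\[
\text{``$\Phi_j^X$ is the characteristic function of an infinite set omitting
$i$ for $f_e$''}
\]
is $\Pi^{0,X}_2$, uniformly in $e$, $i$ and $j$, so $X''$ decides it. As $X$
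bounds $\sts(n)$, for each $e$ it holds of some pair $\tuple{i,j}$. Let
$g(e) = i$ for the least such pair. Then $g$ is total and $g \leq_T X''$.

If $\Phi_e^{\emptyset^{(n)}}(e)$ converges to $v$, then no infinite set omits
$v$ for $f_e$: choosing $x_1 < \dots < x_n$ in the set, each large enough in
turn, we get $f_e(x_1, \dots, x_n) = v$. Hence $g(e) \neq v$.

(ii) Take $n = 2$, and let $L_e$ be the order obtained from $f_e$ by
Lemma~\ref{lem:order}. Given $e$, use $X''$ in the same way to find an index
of an $X$-computable ascending or descending sequence in $L_e$, together with
its direction. Both conditions are $\Pi^{0,X}_2$, and the search halts because
$X$ bounds $\sads$. Let $g(e) = 1$ if the sequence is ascending, and
$g(e) = 0$ if it is descending. By the two lemmas,
$\Phi_e^{\emptyset''}(e) = 0$ implies $g(e) = 1$, and
$\Phi_e^{\emptyset''}(e) = 1$ implies $g(e) = 0$. So $g$ is a
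$\{0,1\}$-valued function DNC relative to $\emptyset''$.
\end{proof}

This completes the proof of Theorems~\ref{thm:bounding}
and~\ref{thm:universal}.

\begin{remark}
The proof relativizes. If $X$ computes a solution to each $Z$-computable
instance of $\sts(n)$, then $(X \oplus Z)''$ computes a function DNC relative
to $Z^{(n)}$. For $\sads$, the conclusion is $(X \oplus Z)'' \gg Z''$.
\end{remark}

We record the usual applications, also due to Mileti and Patey. Here $\cac$
is the chain antichain principle~\cite{hs} and $\fs(n)$ is the free set
theorem~\cite{cghj}.

\begin{corollary}
The principles $\rt^n_2$, $\ts(n)$, $\fs(n)$, $\ads$, $\cac$ and their stable
versions have no universal instance.
\end{corollary}

\begin{proof}
By the standard reductions in~\cite{cghj,hs}, each of these principles $\Psf$
satisfies $\sts(n) \leq_c \Psf \leq_c \rt^n_k$ for some $k$, or satisfies
$\sads \leq_c \Psf \leq_c \rt^2_2$, in which case we take $n = 2$. Cholak,
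Jockusch and Slaman~\cite{cjs} proved that each computable coloring
$[\omega]^n \to k$ has an infinite homogeneous set $H$ with
$H'' \leq_T \emptyset^{(n)}$. So each computable instance of $\Psf$ has a
solution $X$ with $X'' \leq_T \emptyset^{(n)}$. By Theorem~\ref{thm:jump},
this $X$ does not bound $\Psf$.
\end{proof}

\section{Degrees bounding the Erd\H{o}s--Moser theorem}\label{sec:em}

\begin{definition}[Erd\H{o}s--Moser theorem]
A \emph{tournament} is an orientation of the complete graph on $\omega$. A set
is \emph{transitive} for it if the set contains no directed $3$-cycle. $\emo$
asserts that each tournament has an infinite transitive set.
\end{definition}

Patey showed that Theorem~\ref{thm:bounding} fails for $\emo$. Liu and
Patey~\cite{lp} later proved that $\emo$ nevertheless has no universal
instance. The proof below is Patey's first jump control, which is itself based
on~\cite{cjs}. We only remove bookkeeping: building the solution in blocks
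makes minimal intervals and Erd\H{o}s--Moser conditions unnecessary.

\begin{theorem}[Patey~\cite{patey}]
If $P \gg \emptyset'$, then some $G$ with $G' \leq_T P$ bounds $\emo$. Taking
$P$ low over $\emptyset'$ gives a low$_2$ degree bounding $\emo$.
\end{theorem}

\begin{proof}
Fix a low set $C \gg \emptyset$. It uniformly computes a list
$T_0, T_1, \dots$ of tournaments which includes the computable ones. Call $X$
\emph{$C$-low} if $(X \oplus C)' \leq_T \emptyset'$; such a set is always
given by an index for this reduction. We use two standard facts about a
$C$-low set $X$, both uniform in the indices.
\begin{itemize}
\item[(a)] Given a $\Pi^{0, X \oplus C}_1$ class of $k$-colorings of $\omega$,
$\emptyset'$ decides whether it is empty and, if it is not, finds a member $h$
with $X \oplus h$ $C$-low. This is the low basis theorem~\cite{jsoare}.
\item[(b)] Given an $(X \oplus C)$-computable partition of an infinite subset
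of $X$ into finitely many parts, $P$ finds an infinite part. Indeed, $P$ can
select a true statement from a finite list of $\Pi^{0,\emptyset'}_1$
statements, provided there is one.
\end{itemize}

We $P$-compute nonempty finite blocks $E_0 < E_1 < \cdots$ and let $G$ be
their union. Stage $e$ starts with $F = \bigcup_{j<e} E_j$ and an infinite
$C$-low set $X > F$; initially $X = \omega$. Call a nonempty finite
$E \subseteq X$ \emph{suitable} if it is transitive for $T_0, \dots, T_e$ and
$\Phi_e^{F \cup E}(e)$ converges with all queries at most $\max E$. Ask whether
some $h : \omega \to \{0,1\}^{e+1}$ is constant on no suitable set. Such $h$
form a $\Pi^{0, X \oplus C}_1$ class.
\begin{itemize}
\item Case 1: yes. By (a) and (b), shrink $X$ to an infinite $C$-low set on
which such an $h$ is constant. Now $X$ has no suitable subset. Let
$N = \min X$.
\item Case 2: no. By compactness, find $N$ such that each
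$h : [0,N] \to \{0,1\}^{e+1}$ is constant on some suitable subset of $[0,N]$.
\end{itemize}
For $x < y$, let $t(x,y) \in \{0,1\}^{e+1}$ list the directions of the edge
$\{x,y\}$ in $T_0, \dots, T_e$. In either case, use (b) to find
$p : [0,N] \to \{0,1\}^{e+1}$ such that
\[
Y = \{ y \in X : y > N \text{ and } (\forall x \leq N)\ t(x,y) = p(x) \}
\]
is infinite. In Case 1, let $E_e = \{N\}$. In Case 2, let
$E_e \subseteq [0,N]$ be a suitable set on which $p$ is constant. Start the
next stage with $Y$ in place of $X$.

For $\nu \leq e$, the block $E_e$ is $T_\nu$-transitive, and the
$T_\nu$-edges between $E_e$ and the later blocks either all leave $E_e$ or all
enter it. So $\bigcup_{e \geq \nu} E_e$ is $T_\nu$-transitive, since a
$3$-cycle in it would have to lie inside the first block that it meets. Hence
$G$ bounds $\emo$.

If stage $e$ is in Case 2, then $e \in G'$. If it is in Case 1, then
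$G \setminus F$ is transitive for $T_0, \dots, T_e$ and has no suitable initial
segment, so $e \notin G'$. Hence $G' \leq_T P$.
\end{proof}

\section{Degrees bounding the stable rainbow Ramsey theorem}\label{sec:rainbow}

Patey~\cite{rainbow} introduced a stable rainbow Ramsey theorem for pairs
($\srrt^2_2$) and characterized it as follows: $X$ bounds $\srrt^2_2$ if and
only if, for each $\Delta^0_2$ function $f : \omega \to \omega$, some total
$X$-computable function differs from $f$ everywhere. The next theorem is
proved in~\cite{patey} by adapting a priority argument of Mileti. Plain
permitting suffices. The device of copying the computations that halt within
a time bound is familiar, for instance from Kjos-Hanssen, Merkle and
Stephan~\cite{kms}.

\begin{theorem}[Patey~\cite{patey}]\label{thm:incomplete}
If $X <_T \emptyset'$, then some $\Delta^0_2$ function $f$ agrees at least once
with each total $X$-computable function.
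\end{theorem}

\begin{proof}
If $m$ enters $\emptyset'$ at stage $t$ and $\Phi_{e,t}^X(\tuple{e,m})$
converges, let $f(\tuple{e,m})$ be its value. Otherwise let
$f(\tuple{e,m}) = 0$. Then $f \leq_T X \oplus \emptyset' \equiv_T \emptyset'$.
Suppose that $\Phi_e^X$ is total and differs from $f$ everywhere. Then each
$m \in \emptyset'$ enters $\emptyset'$ before $\Phi_e^X(\tuple{e,m})$ halts. So
$X$ computes $\emptyset'$, a contradiction.
\end{proof}

\begin{corollary}
Among the $\Delta^0_2$ degrees, exactly $\mathbf{0}'$ bounds $\srrt^2_2$. If
$\srrt^2_2 \leq_c \Psf \leq_c \srt^2_2$, then $\Psf$ has no universal instance.
\end{corollary}

\begin{proof}
For each $\Delta^0_2$ function $f$, the function $f+1$ is
$\emptyset'$-computable. The first claim thus follows from the characterization
above and Theorem~\ref{thm:incomplete}. By~\cite{hjkls}, each computable stable
$2$-coloring of pairs has an infinite homogeneous set $H <_T \emptyset'$. So
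each computable instance of $\Psf$ has a solution $X <_T \emptyset'$, and this
$X$ does not bound $\Psf$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br}
V.~Brattka and T.~Rakotoniaina.
On the uniform computational content of Ramsey's theorem.
\emph{J. Symbolic Logic} 82 (2017), 1278--1316.

\bibitem{cghj}
P.~A. Cholak, M.~Giusto, J.~L. Hirst and C.~G. Jockusch, Jr.
Free sets and reverse mathematics.
In \emph{Reverse Mathematics 2001}, Lecture Notes in Logic 21, 2005, 104--119.

\bibitem{cjs}
P.~A. Cholak, C.~G. Jockusch, Jr. and T.~A. Slaman.
On the strength of Ramsey's theorem for pairs.
\emph{J. Symbolic Logic} 66 (2001), 1--55.

\bibitem{hjkls}
D.~R. Hirschfeldt, C.~G. Jockusch, Jr., B.~Kjos-Hanssen, S.~Lempp and
T.~A. Slaman.
The strength of some combinatorial principles related to Ramsey's theorem for
pairs.
In \emph{Computational Prospects of Infinity, Part II}, World Scientific,
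2008, 143--161.

\bibitem{hs}
D.~R. Hirschfeldt and R.~A. Shore.
Combinatorial principles weaker than Ramsey's theorem for pairs.
\emph{J. Symbolic Logic} 72 (2007), 171--206.

\bibitem{jockusch68}
C.~G. Jockusch, Jr.
Semirecursive sets and positive reducibility.
\emph{Trans. Amer. Math. Soc.} 131 (1968), 420--436.

\bibitem{jockusch72}
C.~G. Jockusch, Jr.
Ramsey's theorem and recursion theory.
\emph{J. Symbolic Logic} 37 (1972), 268--280.

\bibitem{jsoare}
C.~G. Jockusch, Jr. and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{js}
C.~G. Jockusch, Jr. and F.~Stephan.
A cohesive set which is not high.
\emph{Math. Logic Quart.} 39 (1993), 515--530.

\bibitem{kms}
B.~Kjos-Hanssen, W.~Merkle and F.~Stephan.
Kolmogorov complexity and the recursion theorem.
\emph{Trans. Amer. Math. Soc.} 363 (2011), 5465--5480.

\bibitem{lp}
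L.~Liu and L.~Patey.
The reverse mathematics of the thin set and Erd\H{o}s--Moser theorems.
arXiv:2103.07880.

\bibitem{mileti}
J.~R. Mileti.
\emph{Partition theorems and computability theory}.
PhD thesis, University of Illinois at Urbana-Champaign, 2004.

\bibitem{patey}
L.~Patey.
Degrees bounding principles and universal instances in reverse mathematics.
\emph{Ann. Pure Appl. Logic} 166 (2015), 1165--1185. arXiv:1411.1599.
Theorem numbers refer to the 2014 preprint.

\bibitem{rainbow}
L.~Patey.
Somewhere over the rainbow Ramsey theorem for pairs.
Preprint, 2015.

\bibitem{thesis}
L.~Patey.
\emph{The reverse mathematics of Ramsey-type theorems}.
PhD thesis, Universit\'e Paris Diderot, 2016. arXiv:1601.04428.

\end{thebibliography}

\end{document}
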